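\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}[df]{Remark}
\newtheorem{sett}[df]{Setting}
\theoremstyle{plain}
\newtheorem{thm}[df]{Theorem}
\newtheorem{pp}[df]{Proposition}
\newtheorem{lm}[df]{Lemma}
\newtheorem{que}[df]{Question}
\numberwithin{equation}{section}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathbb A}
\newcommand{\U}{\mathbb U}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\idt}{\mathbf 1}
\newcommand{\MO}{\mathcal O}
\newcommand{\MA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kk}{\mathbf k}
\newcommand{\ovl}{\overline}

\title{The Spin-Eight Bound for Chiral Algebras with Quadratic Operator Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{section}{-1}
\maketitle

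\begin{abstract}
Antunes, Gon\c calves and Lage conjectured that a bosonic chiral algebra of generic central charge, if larger than its Virasoro subalgebra, has an extra current of spin at most $8$. Yu and Hao showed that without further hypotheses no bound exists. We prove the conjecture for simple vertex operator algebras whose quasi-primary generators have at most quadratic operator products. The generators may be infinite in number and subject to arbitrary relations.

More generally, if the operator products have degree at most $r$, then the first extra current has spin at most $4r+2$. For $r=1$ we determine the possible spins: they are $1,2,3,4,6$. Spin $6$ is realized by a family built from the Lee--Yang model, whose character converges on the unit disc.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\V=\bigoplus_{n\geq0}\V(n)$ be a simple vertex operator algebra (VOA) of CFT type with conformal vector $\omega$ and central charge $c$. Let $\Vir\subset\V$ be the subalgebra generated by $\omega$. If $\V\neq\Vir$, the \textbf{primary gap} of $\V$ is
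\[
s=\min\{n:\V(n)\neq\Vir(n)\}.
\]
This paper bounds $s$ when $c$ is generic. We first recall what is known, then state our results and describe the proof.

\subsection{The spin-eight bound}

A bound on $s$ would allow one to recognize the Virasoro VOA by inspecting finitely many weight spaces. At special central charges there is no such bound: the singlet algebras have $s=2p-1$ at $c=1-6(p-1)^2/p$. For algebras that deform with $c$ the picture is different. Bowcock and Watts \cite{BW92} attached a finite-dimensional Lie algebra to a W-algebra with a reductive classical limit. The largest gap obtained in this way is $8$, and comes from $E_8$. Direct solutions of the Jacobi identities, such as those of \cite{BFK91}, apply once the list of generators has been fixed.

Antunes, Gon\c calves and Lage obtained bounds for specified generator content, conjectured that $s\leq 8$ for every generic bosonic chiral algebra, and raised the following question. (See \cite[Sec.~5.4, 7]{AGL}. We follow the account of that work in \cite[Sec.~1]{YH}.)

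\begin{que}\label{que}
Can finitely many correlation functions bound $s$ when the number of generators is not restricted?
\end{que}

Yu and Hao \cite[Thm.~1.1]{YH} answered this negatively in general. For each $s\geq9$ they constructed a family of simple VOAs with primary gap $s$, defined for all real $c>1$. These algebras are not finitely strongly generated, and their characters converge nowhere. It remains to find out which algebras obey the bound.

Many of the W-algebras used in practice are presented by operator products of low polynomial degree. Examples are the linear algebra $W_\infty$ \cite{PRS90}, the algebra $W_{1+\infty}$ in its quadratic basis \cite{Pro15}, and the minimal W-algebras \cite{KW04}. The first two have infinitely many generators. We show that a bound on the degree is enough to bound $s$.

\subsection{Main results}

\begin{df}\label{df:degree}
A \textbf{generating system} of $\V$ is a set $S$ of homogeneous vectors of positive weight such that $S\cap\Vir=\{\omega\}$ and $\V$ is spanned by the monomials
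\begin{align}\label{eq:monomial}
a^1_{(-n_1)}\cdots a^k_{(-n_k)}\idt\qquad (k\geq0,\ a^i\in S,\ n_i\geq1).
\end{align}
We say that $S$ has \textbf{degree $\leq r$} if, for all $a,b\in S$ and $j\geq0$, the vector $a_{(j)}b$ is a linear combination of monomials \eqref{eq:monomial} with $k\leq r$.
\end{df}

The set $S$ may be infinite, and the monomials need not be independent. The condition $S\cap\Vir=\{\omega\}$ holds for every minimal strong generating set containing $\omega$. Some such condition is needed, since otherwise a basis of $\V$ would give degree $1$.

By a generic central charge we mean a transcendental one. Any family defined for $c$ in an interval has such members.

\begin{thm}\label{thm:main}
Let $\V\neq\Vir$ be a simple VOA of CFT type with transcendental central charge and primary gap $s$. Suppose that $\V$ has a generating system $S$ of degree $\leq r$, where $r\geq1$.
\begin{enumerate}
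\item[(1)] Either $s\leq4r$ or $s=4r+2$.
\item[(2)] If $r=2$ and the elements of $S$ are quasi-primary, then $s\leq8$.
\end{enumerate}
\end{thm}

Part (2) is the conjecture of \cite{AGL} for quadratic algebras. Part (1) answers Question \ref{que} affirmatively for each fixed degree. Neither part assumes unitarity, free generation, a growth condition, or a classical limit of $\V$.

For $r=1$, part (1) leaves five values of $s$. All of them occur.

\begin{thm}\label{thm:linear}
Let $s\in\{1,2,3,4,6\}$. For every $c\in\C$ outside a countable set there is a simple VOA of CFT type with central charge $c$ and primary gap $s$ which has a quasi-primary generating system of degree $\leq 1$, and whose character converges for $|q|<1$.
\end{thm}

\begin{rem}
The proof of Thm.~\ref{thm:main} uses the degree hypothesis only for the products of $\omega$ and the generators of weight $s$, and only in weights below $s$. Thus the other operator products may be arbitrary. It also follows that the algebra of \cite{YH} with gap $s$, at transcendental $c$, has no generating system of degree less than $(s-2)/4$.
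\end{rem}

\begin{rem}
Yu and Hao leave the spin-eight bound open for finitely strongly generated algebras, for algebras whose character has positive radius of convergence, and for chiral algebras of compact unitary theories. We do not settle these three problems. Our theorem applies within each class when the degree is bounded. We also do not know whether $s=10$ can occur for $r=2$ when the generators are not quasi-primary.
\end{rem}

\subsection{Outline of the proof}

A generator $W$ of weight $s$ is a sum $\Phi+P$, where $\Phi$ is primary and $P\in\Vir$. In weights below $s$, the product of $\Phi$ with itself is the Virasoro vacuum block, which contains high powers of $\omega$. These powers might be cancelled by the product of $P$ with itself. This does happen in the example with $s=6$, so one cannot assume that the generators are primary.

The cancellation is a statement about $\Vir$ alone (Sec.~\ref{sec:1}). We study it at a valuation of $\C$ for which $c$ is infinitely large. There $\Vir$ reduces to a Poisson vertex algebra, which we evaluate on constant values of the stress tensor (Sec.~\ref{sec:2}). The brackets of $\omega$ and $W$ then form a $2\times2$ matrix. Its determinant does not depend on $P$ and has high degree, whereas its entries have low degree. This proves part (1). For part (2) only $s=10$ remains, and it would force a certain rational number to be a square (Sec.~\ref{sec:3}). The examples are constructed in Sec.~\ref{sec:4}.

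The passage to large $c$ goes back to \cite{BW92}, although we apply it only to the Virasoro subalgebra. The formula for the vacuum block in a classical background is familiar from \cite{FKW15}, and we include a proof. For $r=1$ the possible corrections $P$ are related to the extensions of conformal modules classified in \cite{CKW98}.

\subsection{Notations}

\begin{itemize}
\item We write $Y(a,z)=\sum_j a_{(j)}z^{-j-1}$ and $L_n=\omega_{(n+1)}$. The singular part of the operator product consists of the $a_{(j)}b$ with $j\geq0$.
\item CFT type means that $\V(n)=0$ for $n<0$ and $\V(0)=\C\idt$. Weight spaces are finite-dimensional, and all vectors are even.
\item A homogeneous vector $v$ is \textbf{quasi-primary} if $L_1v=0$, and \textbf{primary} if $L_nv=0$ for all $n\geq1$.
\item $\Vir_c$ is the universal Virasoro VOA of central charge $c$. It has the basis
\begin{align}\label{eq:pbw}
L_{-n_1}\cdots L_{-n_k}\idt\qquad(n_1\geq\cdots\geq n_k\geq2).
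\end{align}
We call $k$ the \textbf{length} of this vector, and let $F_k$ be the span of the basis vectors of length $\leq k$.
\end{itemize}

\section{The first generator outside the Virasoro subalgebra}\label{sec:1}

Throughout Sec.~\ref{sec:1}--\ref{sec:3}, we let $\V,S,r,s$ be as in Thm.~\ref{thm:main}. The theorem is trivial for $s\leq4$, so we assume $s\geq5$.

\subsection{Primary part and Virasoro part}

Since $c$ is transcendental, $\Vir_c$ has no nonzero primary vector of positive weight. (This follows from the Kac determinant, or from Lem.~\ref{lm:noinv} below.) Hence $\Vir=\Vir_c$, and its invariant form is nondegenerate.

We have $\V(1)=0$. By \cite{Li94}, $\V$ has a symmetric invariant bilinear form with $(\idt,\idt)=1$, and the form is nondegenerate because $\V$ is simple. So
\[
\V(s)=\Vir(s)\oplus\Vir(s)^\perp,
\]
and the form is nondegenerate on the second summand. If $\Phi\in\Vir(s)^\perp$ and $n\geq1$, then $L_n\Phi$ lies in $\Vir(s-n)$ and is orthogonal to that space. Thus $\Phi$ is primary.

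The only element of $S$ of weight less than $s$ is $\omega$. Therefore the elements of $S$ of weight $s$ span $\V(s)$ modulo $\Vir(s)$, and some linear combination of them has the form
\begin{align}\label{eq:W}
W=\Phi+P,\qquad \Phi\in\Vir(s)^\perp,\quad (\Phi,\Phi)\neq0,\quad P\in\Vir(s).
\end{align}
A monomial \eqref{eq:monomial} of weight less than $s$ involves only $\omega$, and so belongs to $F_k$. The vector $W_{(j)}W$ has weight less than $s$ exactly when $j\geq s$. Hence
\begin{align}\label{eq:hyp}
L_nW=L_nP\in F_r\quad(n\geq1),\qquad W_{(j)}W\in F_r\quad(j\geq s).
\end{align}
If the elements of $S$ are quasi-primary, then also $L_1P=0$.

Define $\nu\in\C^\times$ and $B_k\in\Vir(k)$, for $0\leq k<s$, by
\[
\Phi_{(2s-1-k)}\Phi=\nu B_k,\qquad B_0=\idt.
\]
Set $B_k=0$ for $k<0$. The commutator $[L_n,Y(\Phi,z)]=(z^{n+1}\partial_z+(n+1)sz^n)Y(\Phi,z)$ gives
\begin{align}\label{eq:Brec}
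L_nB_k=\big(k-n+(n-1)s\big)B_{k-n}\qquad(n\geq1).
\end{align}
If $a\in\Vir$, then $a_{(j)}\Phi$ and $\Phi_{(j)}a$ lie in the Virasoro submodule generated by $\Phi$. This submodule has no nonzero vectors of weight less than $s$. Consequently
\begin{align}\label{eq:WW}
W_{(2s-1-k)}W=\nu B_k+P_{(2s-1-k)}P\qquad(0\leq k<s).
\end{align}

\subsection{Changing the generator}

The operators $L_n$ with $n\geq-1$ preserve each $F_k$. Those with $n\leq-2$ send $F_k$ into $F_{k+1}$. The vertex operator of a basis vector of length $k$ is a normally ordered product of $k$ derivatives of $Y(\omega,z)$. Each of its modes is therefore a sum of terms
\begin{align}\label{eq:normal}
\mathrm{const}\cdot L_{m_1}\cdots L_{m_i}\,L_{m_{i+1}}\cdots L_{m_k},\qquad m_1,\dots,m_i\leq-2,\quad m_{i+1},\dots,m_k\geq-1.
\end{align}
For a mode with index $j\geq0$ we have $i<k$ in every term, because the terms with $i=k$ contribute only nonnegative powers of $z$.

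\begin{lm}\label{lm:change}
Let $P'\in F_r\cap\Vir(s)$ and $W'=W-P'$. Then $L_nW'\in F_r$ for $n\geq1$, and $W'_{(j)}W'\in F_{2r-1}$ for $j\geq s$.
\end{lm}

\begin{proof}
The first assertion is clear. By \eqref{eq:hyp}, the space $F_r+\C[L_{-1}]W$ is stable under all $L_n$ with $n\geq-1$. Its homogeneous vectors of weight less than $s$ lie in $F_r$.

Let $j\geq s$, and expand $P'_{(j)}W$ by \eqref{eq:normal}. In each term, the factors $L_{m_{i+1}}\cdots L_{m_k}$ send $W$ to a vector of weight less than $s$, hence into $F_r$. At most $r-1$ factors remain. So $P'_{(j)}W\in F_{2r-1}$. Skew-symmetry expresses $W_{(j)}P'$ through the vectors $L_{-1}^iP'_{(j+i)}W$ with $i\geq0$, so it also belongs to $F_{2r-1}$. Finally, $P'_{(j)}P'\in F_{2r-1}$ by \eqref{eq:normal}, and $W_{(j)}W\in F_r\subset F_{2r-1}$.
\end{proof}

\section{The Virasoro VOA at an infinite place}\label{sec:2}

\subsection{The Poisson limit}

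Extend the $c^{-1}$-adic valuation of $\Q(c)$ to $\C$. Let $\MO$ be the valuation ring, $\fm$ its maximal ideal, and $\kk=\MO/\fm$. Then $\Q\subset\MO$, the field $\kk$ has characteristic $0$, and
\[
\hbar=12/c\in\fm.
\]
Let $\Vir_\MO$ be the $\MO$-span of the vectors $(\hbar L_{-n_1})\cdots(\hbar L_{-n_k})\idt$ corresponding to \eqref{eq:pbw}. A vector of $\Vir_\MO$ outside $\fm\Vir_\MO$ is called \textbf{primitive}. Each nonzero vector of $\Vir$ has a primitive multiple: divide by a coordinate of least valuation.

The relation
\[
[L_n,\hbar L_{-m}]=(n+m)\hbar L_{n-m}+(n^3-n)\delta_{n,m}
\]
shows, by induction on the length, that $\Vir_\MO$ is preserved by $\hbar L_{-m}$ for $m\geq2$ and by $L_n$ for $n\geq-1$. By \eqref{eq:normal}, $\Vir_\MO$ is closed under all products, and $a_{(j)}b\in\hbar\Vir_\MO$ for $a,b\in\Vir_\MO$ and $j\geq0$. Write $\ovl a$ for the class of $a$ modulo $\fm$. The quotient is the Poisson vertex algebra
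\[
\MA=\Vir_\MO/\fm\Vir_\MO=\kk[u,u',u'',\dots],\qquad u=\ovl{\hbar\omega},
\]
with derivation $\partial=L_{-1}$ and bracket
\[
\{\ovl a_\lambda\ovl b\}=\sum_{j\geq0}\frac{\lambda^j}{j!}\,\ovl{\hbar^{-1}a_{(j)}b},\qquad \{u_\lambda u\}=u'+2\lambda u+\lambda^3.
\]
The variable $u^{(m)}$ has weight $m+2$. The image of $F_k\cap\Vir_\MO$ is the space $F_k\MA$ of polynomials of degree $\leq k$. For $f\in\MA$ we have
\begin{align}\label{eq:ubracket}
\{u_\lambda f\}=\sum_{n\geq-1}\frac{\lambda^{n+1}}{(n+1)!}L_nf.
\end{align}

For $n\geq1$, the operator $L_n$ is a derivation of $\MA$. It is a sum $L_n^0+L_n^-$ of a derivation preserving the polynomial degree and one lowering it by $1$, where
\begin{align}\label{eq:Ln}
L_n^0u^{(m)}=\frac{m!\,(m+n+2)}{(m-n)!}\,u^{(m-n)},\qquad L_n^-=(n+1)!\,\frac{\partial}{\partial u^{(n-2)}}.
\end{align}
Here $L_n^0u^{(m)}=0$ for $m<n$, and $L_1^-=0$. With $u(z)=\sum_mu^{(m)}z^m/m!$ and $\xi=z^{n+1}$, these formulas say that
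\begin{align}\label{eq:schwarz}
L_nu(z)=\xi u'(z)+2\xi'u(z)+\xi'''.
\end{align}

\begin{lm}\label{lm:noinv}
If $f\in\MA$ is homogeneous of positive weight and $L_nf=0$ for all $n\geq1$, then $f=0$.
\end{lm}

\begin{proof}
Otherwise the component of $f$ of lowest polynomial degree is killed by every $L_n^-$. It is then constant, which is impossible in positive weight.
\end{proof}

\subsection{Constant backgrounds}

Let $\pi:\MA\rightarrow\kk[u]$ be the homomorphism which fixes $u$ and kills $u',u'',\dots$. Note that $\pi\circ\partial=0$. If $f$ has even weight $s$, define $\alpha(f)\in\kk$ by
\[
\pi(f)=\alpha(f)\,u^{s/2}.
\]

\begin{lm}\label{lm:top}
Let $f\in\MA$ have weight $s$. Suppose that $L_nf\in F_r\MA$ for all $n\geq1$, and that $f\notin F_r\MA$. Then $s$ is even and $\alpha(f)\neq0$.
\end{lm}

\begin{proof}
Let $g$ be the component of $f$ of highest polynomial degree. This degree exceeds $r$, so $L_n^0g=0$ for all $n\geq1$. Let $n$ be the largest index such that $u^{(n)}$ occurs in $g$. If $n\geq1$, then \eqref{eq:Ln} gives
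\[
L_n^0g=2(n+1)!\;u\,\frac{\partial g}{\partial u^{(n)}}\neq0.
\]
So $n=0$, and $g$ is a nonzero multiple of $u^{s/2}$.
\end{proof}

For $f\in\MA$ put
\[
A_f(\lambda)=\sum_m\pi\Big(\frac{\partial f}{\partial u^{(m)}}\Big)\lambda^m\in\kk[u,\lambda].
\]
If $f$ has even weight, then $A_f$ is even in $\lambda$. The Leibniz rules and sesquilinearity give the master formula \cite{BDK09}
\[
\{f_\lambda g\}=\sum_{m,n}\frac{\partial g}{\partial u^{(n)}}(\lambda+\partial)^n\{u_{\lambda+\partial}u\}_\rightarrow(-\lambda-\partial)^m\frac{\partial f}{\partial u^{(m)}},
\]
where each $\partial$ acts on the factors to its right. Applying $\pi$, we obtain
\begin{align}\label{eq:master}
\pi\{f_\lambda g\}=A_f(-\lambda)\,A_g(\lambda)\,(\lambda^3+2u\lambda).
\end{align}

\subsection{The vacuum block}

Define
\[
E_s(u)=\prod_{n=1}^{s-1}(1+2n^2u).
\]
The coefficients of $1,u,\dots,u^{s-1}$ in $E_s$ are positive integers.

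\begin{pp}\label{pp:block}
We have $B_k\in\Vir_\MO$ for $0\leq k<s$. Moreover, if $2m<s$, then
\[
\frac{\pi(\ovl B_{2m})}{(2s-1-2m)!}\quad\text{is the term of degree $m$ in}\quad\frac{E_s(u)}{(2s-1)!}.
\]
\end{pp}

\begin{proof}
Step 1. Let $k$ be minimal with $B_k\notin\Vir_\MO$, if there is such a $k$. Then $\eta B_k$ is primitive for some $\eta\in\fm$. By \eqref{eq:Brec}, its reduction is killed by all $L_n$ with $n\geq1$. This contradicts Lem.~\ref{lm:noinv}. So every $B_k$ lies in $\Vir_\MO$. The same lemma shows that the $\ovl B_k$ are determined by \eqref{eq:Brec} and $\ovl B_0=1$.

\smallskip
Step 2. Let $y\in\MA[[z]]$ be the solution of
\[
y''+\tfrac12u(z)y=0,\qquad y(0)=0,\quad y'(0)=1,
\]
where primes on series denote $\partial_z$. Fix $n\geq1$ and let $\xi=z^{n+1}$. By \eqref{eq:schwarz}, both $w=L_ny$ and $w=\xi y'-\frac12\xi'y$ satisfy
\[
w''+\tfrac12u(z)w=-\tfrac12\big(\xi u'(z)+2\xi'u(z)+\xi'''\big)y,\qquad w(0)=w'(0)=0.
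\]
They are therefore equal, and so $L_ny^{-2s}=(\xi\partial_z+s\xi')y^{-2s}$. Comparing coefficients gives \eqref{eq:Brec}. Hence $\ovl B_k$ is the coefficient of $z^{k-2s}$ in $y^{-2s}$.

\smallskip
Step 3. Now apply $\pi$, and write $y$ again for $\pi(y)$. Then $y''=-uy/2$ and $(y')^2=1-uy^2/2$. It follows that
\[
(\partial_z^2+2n^2u)\,y^{-2n}=2n(2n+1)\,y^{-2n-2}.
\]
Consider the $\kk[u]$-linear map on Laurent series which kills power series and sends $z^{-j-1}$ to $\lambda^j/j!$. It turns $\partial_z$ into multiplication by $-\lambda$, and it sends $y^{-2}$ to $\lambda$. It therefore sends $y^{-2s}$ to
\[
\frac{\lambda}{(2s-1)!}\prod_{n=1}^{s-1}(\lambda^2+2n^2u).
\]
The proposition follows by comparing the coefficients of $\lambda^{2s-1-2m}$.
\end{proof}

\section{Proof of Thm.~\ref{thm:main}}\label{sec:3}

\subsection{The determinant identity}

The following setting covers both the original $W$ and its modifications in Lem.~\ref{lm:change}.

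\begin{sett}\label{sett}
Let $W=\Phi+P$ be as in \eqref{eq:W}. Let $\ell\geq0$ satisfy $2\ell+2<s$, and assume that
\[
L_nP\in F_r\quad(n\geq1),\qquad W_{(j)}W\in F_\ell\quad(j\geq s).
\]
\end{sett}

By Prop.~\ref{pp:block}, $\pi(\ovl B_{2\ell+2})$ is a nonzero multiple of $u^{\ell+1}$. So
\begin{align}\label{eq:notlow}
\ovl B_{2\ell+2}\notin F_\ell\MA.
\end{align}
In view of \eqref{eq:WW}, this implies $P\neq0$. After rescaling $W$, we may and do assume that $P$ is primitive. Put
\[
Q(u)=\sum_{n\geq1}\frac{\pi(L_n\ovl P)}{(n+1)!}\in\kk[u].
\]
This polynomial has degree $\leq r$.

\begin{pp}\label{pp:det}
Assume Setting \ref{sett} with $s$ even, and write $\alpha=\alpha(\ovl P)$. Then
\begin{align}\label{eq:Q}
(1+2u)A_{\ovl P}(1)=Q(u)+s\alpha u^{s/2}.
\end{align}
Moreover, there exist $\kappa\in\kk$ and $K\in\kk[u]$ with $\deg K\leq\ell$ such that
\begin{align}\label{eq:det}
(1+2u)K-Q^2\equiv\kappa\,(1+2u)E_s\mod u^{s/2}.
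\end{align}
\end{pp}

\begin{proof}
Compute $\pi\{u_\lambda\ovl P\}$ at $\lambda=1$ by \eqref{eq:master} and by \eqref{eq:ubracket}. The term with $L_{-1}$ is killed by $\pi$, and the term with $L_0$ equals $s\alpha u^{s/2}$. This proves \eqref{eq:Q}.

Let $\mu=\nu/\hbar$. By \eqref{eq:WW},
\begin{align}\label{eq:mu}
\mu B_k+\hbar^{-1}P_{(2s-1-k)}P\in F_\ell\qquad(0\leq k<s).
\end{align}
Both $B_k$ and $\hbar^{-1}P_{(2s-1-k)}P$ lie in $\Vir_\MO$. If $\mu\notin\MO$, then $\mu^{-1}\in\fm$. Dividing \eqref{eq:mu} by $\mu$ and reducing would then contradict \eqref{eq:notlow}. So $\mu\in\MO$.

Reduce \eqref{eq:mu} modulo $\fm$, apply $\pi$, divide by $(2s-1-k)!$, and sum over $k<s$. The result is a polynomial $K$ of degree $\leq\ell$. A vector of weight $k$ is sent by $\pi$ to a multiple of $u^{k/2}$, or to $0$ if $k$ is odd. So the omitted terms with $k\geq s$ vanish modulo $u^{s/2}$. By Prop.~\ref{pp:block} and \eqref{eq:master},
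\[
K\equiv\kappa E_s+(1+2u)A_{\ovl P}(1)^2\mod u^{s/2},\qquad\kappa=\frac{\ovl\mu}{(2s-1)!}.
\]
Multiplying by $1+2u$ and using \eqref{eq:Q}, we get \eqref{eq:det}.
\end{proof}

We shall use \eqref{eq:Q} at the zero of $1+2u$, where it reads
\begin{align}\label{eq:root}
Q(-\tfrac12)=-s\alpha\,(-\tfrac12)^{s/2}.
\end{align}

\subsection{Arbitrary degree}

\begin{proof}[\textbf{Proof of Thm.~\ref{thm:main}-(1)}]
Assume $s>4r$. We must show that $s=4r+2$.

\smallskip
Step 1. Let $P'$ be the part of $P$ spanned by the basis vectors of length $\leq r$, and replace $W$ by $W-P'$. By Lem.~\ref{lm:change}, we are in Setting \ref{sett} with $\ell=2r-1$. The new $P$ is primitive after rescaling, and it involves only basis vectors of length greater than $r$. So $\ovl P\notin F_r\MA$. By Lem.~\ref{lm:top}, $s$ is even and $\alpha=\alpha(\ovl P)\neq0$.

\smallskip
Step 2. Suppose that $s\geq4r+4$. The left side of \eqref{eq:det} has degree $\leq2r$, and $2r+1<s/2$. The coefficient of $u^{2r+1}$ in $(1+2u)E_s$ is a positive integer. Hence $\kappa=0$, and
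\[
(1+2u)K=Q^2
\]
holds in $\kk[u]$. Thus $Q(-\frac12)=0$. By \eqref{eq:root} we get $\alpha=0$, a contradiction. So $s=4r+2$.
\end{proof}

\subsection{Degree $2$ and weight $10$}

By part (1), it remains to exclude $s=10$ when $r=2$ and the generators are quasi-primary. Assume that this case occurs. We use the original vector $W$ of \eqref{eq:hyp}. It satisfies Setting \ref{sett} with $\ell=2$, and $L_1W=0$. Thus $\ovl P$ is a nonzero element of
\[
\mathcal S=\{f\in\MA\text{ of weight }10:\ L_1f=0,\ L_nf\in F_2\MA\text{ for all }n\geq2\}.
\]
Besides $\alpha$, we consider two linear functionals on $\mathcal S$:
\[
q(f)=\text{the coefficient of $u^2$ in }L_6f/7!,\qquad\rho(f)=\text{the coefficient of $uu^{(4)}$ in }L_2f.
\]
Note that $q(\ovl P)$ is the coefficient of $u^2$ in $Q$. By \eqref{eq:Ln}, the space $\mathcal S$ and the functionals $\alpha,q,\rho$ are defined over $\Q$.

\begin{lm}\label{lm:kernel}
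The kernel of $\alpha$ on $\mathcal S$ is spanned by
\[
f_*=2uu^{(6)}-27u'u^{(5)}+108u''u^{(4)}-84(u''')^2.
\]
We have $q(f_*)=4$ and $\rho(f_*)=1896$.
\end{lm}

\begin{proof}
By Lem.~\ref{lm:top}, the kernel consists of the $f\in F_2\MA$ of weight $10$ with $L_1f=0$. The derivation $L_1$ preserves the polynomial degree, and $L_1u^{(m)}=m(m+3)u^{(m-1)}$. So $u^{(8)}$ does not occur in $f$. For
\[
f=a_0uu^{(6)}+a_1u'u^{(5)}+a_2u''u^{(4)}+a_3(u''')^2,
\]
the equation $L_1f=0$ reads
\[
54a_0+4a_1=0,\qquad40a_1+10a_2=0,\qquad28a_2+36a_3=0.
\]
Its solutions are the multiples of $f_*$. From $L_6^0u^{(6)}=2\cdot7!\,u$ we get $q(f_*)=4$. From $L_2^0u^{(6)}=300u^{(4)}$ and $L_2^0u''=12u$ we get $\rho(f_*)=2\cdot300+108\cdot12=1896$.
\end{proof}

\begin{lm}\label{lm:rhoq}
We have $\rho(\ovl P)\,q(\ovl P)=0$.
\end{lm}

\begin{proof}
Since $L_0W=10W$ and $L_1W=0$, the commutator formula gives
\[
[L_2,W_{(11)}]=16W_{(13)}+(L_2W)_{(11)}.
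\]
Apply this to $W$. The vectors $W_{(11)}W$ and $W_{(13)}W$ lie in $F_2$, and $L_2F_2\subset F_2$. Also $L_2W=L_2P\in\Vir$, and the products of this vector with $\Phi$ vanish in weight $6$. Therefore
\[
(L_2P)_{(11)}P+P_{(11)}L_2P\in F_2.
\]
Put $g=L_2\ovl P$. Dividing by $\hbar$ and reducing, we see that the coefficient of $u^3\lambda^{11}$ in $\pi\{g_\lambda\ovl P\}+\pi\{\ovl P_\lambda g\}$ is zero.

As $g\in F_2\MA$ has weight $8$, we have $A_g(\lambda)=\rho(\ovl P)u\lambda^4+\sigma\lambda^6$ for some $\sigma\in\kk$. By \eqref{eq:master} and \eqref{eq:Q}, each of the two brackets is equal at $\lambda=1$ to
\[
\big(\rho(\ovl P)u+\sigma\big)\big(Q+10\,\alpha(\ovl P)u^5\big).
\]
Since $\deg Q\leq2$, the coefficient of $u^3$ in this product is $\rho(\ovl P)q(\ovl P)$.
\end{proof}

\begin{proof}[\textbf{Proof of Thm.~\ref{thm:main}-(2)}]
Write $\alpha,q,\rho$ for the values of the three functionals at $\ovl P$.

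\smallskip
Step 1. Write $E_{10}=\sum_me_m(2u)^m$, so that $e_m$ is the $m$-th elementary symmetric function of $1^2,2^2,\dots,9^2$. One computes
\[
e_3=1999370,\qquad e_4=68943381,\qquad e_3+e_4=70942751.
\]
The left side of \eqref{eq:det} has degree $\leq4$. Hence, with $e_{-1}=0$,
\[
(1+2u)K-Q^2=\kappa\sum_{m=0}^4(e_m+e_{m-1})(2u)^m.
\]
Since $\deg K\leq2$, the coefficient of $u^4$ gives $-q^2=16\kappa(e_3+e_4)$. At $u=-\frac12$ the sum telescopes, and we get $-Q(-\frac12)^2=\kappa e_4$. By \eqref{eq:root}, $Q(-\frac12)=5\alpha/16$. Eliminating $\kappa$, we find
\begin{align}\label{eq:square}
25\,(e_3+e_4)\,\alpha^2=16\,e_4\,q^2.
\end{align}

Step 2. If $q=0$, then $\alpha=0$ by \eqref{eq:square}. By Lem.~\ref{lm:kernel}, $\ovl P$ is then a nonzero multiple of $f_*$, which contradicts $q(f_*)\neq0$. So $q\neq0$, and $\rho=0$ by Lem.~\ref{lm:rhoq}.

By Lem.~\ref{lm:kernel}, $\dim\mathcal S\leq2$, and the functional $\rho$ does not vanish on all of $\mathcal S$. Its kernel thus has dimension $\leq1$, and it is defined over $\Q$. So $\ovl P$ is a scalar multiple of a polynomial with rational coefficients, and $\alpha/q\in\Q$. By \eqref{eq:square}, the number $e_4/(e_3+e_4)$ is a square in $\Q$.

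But $e_4$ is divisible by $3$ and not by $9$, while $e_3+e_4$ is prime to $3$. This contradiction excludes $s=10$.
\end{proof}

\section{Linear algebras}\label{sec:4}

\subsection{Enveloping algebras of VOAs}

Let $\A$ be a simple VOA of CFT type with $L_1\A(1)=0$ and central charge $c_0\neq0$. Then $\A$ has a nondegenerate invariant form, and $\A_+=\bigoplus_{n>0}\A(n)$ is a free $\C[L_{-1}]$-module. Choose a basis $S$ of this module which consists of quasi-primary vectors and contains $\omega$.

Keeping only the products $a_{(j)}b$ with $j\geq0$, we regard $\A$ as a Lie conformal algebra in which the vacuum $\idt_\A$ is central. For $t\in\C$, let $\U_t(\A)$ be the quotient of its universal enveloping vertex algebra \cite{Kac98} by the relation $\idt_\A=t\idt$. This is the usual algebra of single-trace operators of a symmetric orbifold, with the number of copies replaced by $t$ (cf.~\cite{GK21}).

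By the PBW theorem, $\U_t(\A)$ is isomorphic to $\mathrm{Sym}(\A_+)$ as a graded vector space. The vector $\omega$ is a conformal vector of central charge $tc_0$. The set $S$ is a quasi-primary generating system of degree $\leq1$. The character is
\begin{align}\label{eq:char}
\prod_{n\geq1}(1-q^n)^{-\dim\A(n)}.
\end{align}
It converges for $|q|<1$ whenever the character of $\A$ does.

\begin{pp}\label{pp:simple}
The VOA $\U_t(\A)$ is simple for all $t$ outside a countable set. Its primary gap is the least $n>0$ such that $\A(n)\not\subset\C[L_{-1}]\omega$.
\end{pp}

\begin{proof}
The Virasoro subalgebra corresponds to $\mathrm{Sym}(\C[L_{-1}]\omega)$ under the PBW isomorphism. This gives the second assertion.

Since $L_1$ kills the weight-one subspace, $\U_t(\A)$ has an invariant form with $(\idt,\idt)=1$ by \cite{Li94}. Fix a weight, and consider the Gram matrix of the PBW monomials in $S$. The entry for two monomials of lengths $k,k'$ is the vacuum expectation of a product of $k+k'$ modes. A commutator of two modes is a linear combination of modes plus a scalar multiple of $t$. So the entry is a polynomial in $t$, and each factor $t$ uses up at least two modes.

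The degree of the entry is therefore at most $(k+k')/2$. Terms of this degree arise only by pairing each mode of one monomial with a mode of the other. They vanish unless $k=k'$, and for $k=k'$ they give the form on $\mathrm{Sym}^k(\A_+)$ induced by that of $\A$. After each monomial of length $k$ is divided by $t^{k/2}$, the Gram matrix thus tends to an invertible matrix as $t\rightarrow+\infty$. So its determinant is a nonzero polynomial in $t$.

Outside the countably many zeros of these polynomials the form is nondegenerate. A proper ideal is graded and does not contain $\idt$, so it lies in the radical of the form. Hence $\U_t(\A)$ is simple.
\end{proof}

\subsection{Proof of Thm.~\ref{thm:linear}}

\begin{proof}[\textbf{Proof of Thm.~\ref{thm:linear}}]
Let $L(c_0,h)$ denote the irreducible highest weight Virasoro module. We apply Prop.~\ref{pp:simple} with $t=c/c_0$ to the following VOAs, all of whose characters converge for $|q|<1$.
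\[
\begin{array}{c|l}
s&\A\\ \hline
1&\text{the rank one Heisenberg VOA}\\
2&L(\frac12,0)\otimes L(\frac12,0)\\
3&\text{the three-state Potts VOA }L(\frac45,0)\oplus L(\frac45,3)\\
4&L(\frac12,0)\\
6&\text{the Lee--Yang VOA }L(-\frac{22}5,0)
\end{array}
\]
In the first three cases the value of $s$ is clear. The character of $L(\frac12,0)$ begins with $1+q^2+q^3+2q^4$, which gives $s=4$. The character of the Lee--Yang VOA is the Rogers--Ramanujan product \cite{FNO92}
\[
\prod_{n\equiv\pm2\ (\mathrm{mod}\ 5)}(1-q^n)^{-1}=1+q^2+q^3+q^4+q^5+2q^6+\cdots.
\]
So $\A(n)=\C L_{-1}^{n-2}\omega$ for $2\leq n\leq5$, while $\dim\A(6)=2$. This gives $s=6$. In each case \eqref{eq:char} converges for $|q|<1$.
\end{proof}

\begin{rem}
The last example realizes the exceptional value $s=4r+2$ of Thm.~\ref{thm:main}-(1) for $r=1$. Its generator of weight $6$ cannot be made primary by adding a multiple of $L_{-1}^4\omega$. Indeed, the resulting vector would satisfy Setting \ref{sett} with $\ell=1$ and $P=0$, which is impossible for transcendental $c$.
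\end{rem}

\end{document}
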